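\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sfa{{\sf a}}
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}

\begin{document}

\title[On a Hardy inequality for subsolutions]
{On a Hardy inequality for subsolutions and Krylov's
estimates for diffusions with Morrey coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of N.V. Krylov:
a weighted $L_{2n}$-estimate for divergence form parabolic
equations with lower-order terms in a space-time Morrey class,
and a moment estimate for the gradient of the flow of an It\^o
equation. Both follow from one energy estimate for systems,
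which is closed by a single use of a Hardy inequality for
subsolutions. That inequality is proved from the semigroup
property of the heat kernel and the Hardy--Littlewood maximal
theorem. The Adams theorem is not used.
\end{abstract}

\maketitle

\section{Introduction}

Consider the It\^o equation
\begin{equation}\label{sde}
x_{s}=x+\int_{0}^{s}\sigma(t+r,x_{r})\,dw_{r}
+\int_{0}^{s}b(t+r,x_{r})\,dr,
\end{equation}
in which $a=\sigma\sigma^{*}$ is bounded and uniformly
elliptic, and the parabolic equation
\begin{equation}\label{pde}
\partial_{t}u+(1/2)D_{i}(a^{ij}D_{j}u+\sfa^{i}u)+b^{i}D_{i}u=0 .
\end{equation}
In \cite{Kr26} Krylov estimated the solutions of \eqref{pde}
in weighted $L_{2n}$-spaces, as well as the moments of the
derivative of $x_{s}$ with respect to $x$. The coefficients are
smooth there, but the constants depend only on ellipticity and
on Morrey bounds in $(t,x)$ for $\sfa$, $b$, $D\sigma$.
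Our purpose is to prove these two theorems in a simpler way.

Testing \eqref{pde} with a power of $u$ leaves one difficult
term, the integral of $(|\sfa|+|b|)^{2}|u|^{2n}$. If the
coefficients are form-bounded at each fixed time, this term is
absorbed at once. Gradients of flows have been estimated under
fixed-time conditions by Beck, Flandoli, Gubinelli, and Maurelli
\cite{BFGM}, R\"ockner and Zhao \cite{RZ}, Kinzebulatov and Madou
\cite{KM}, and, for variable $\sigma$, by Boutiah and
Kinzebulatov \cite{BK} and Luo and Zhao \cite{LZ}. A Morrey
condition in $(t,x)$ gives no such form bound
(see Remark \ref{rem form}), and the equation has to be used a
second time. For constant $a$, drifts of this kind were studied
by Kinzebulatov \cite{Ki}.

In \cite{Kr26} the difficult term is handled by cutting $u^{n}$
off to a cylinder and bounding the result by a sum of heat
potentials. These are estimated one by one with the parabolic
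version of a theorem of Adams \cite{Ad} and with its dual, and
the outcome is averaged over all cylinders. The procedure is
then carried out again for the equation that governs the
derivative of the flow. The Adams theorem is quoted there; its
short proofs use $A_{1}$-weights or the Fefferman--Stein theorem
on sharp functions (see \cite{Kr21}, \cite{Kr24}).

We replace all this with one inequality, Lemma \ref{lem sub},
which we prove in full and apply once. The idea is as follows.
A nonnegative subsolution $v$ satisfies
$v\leq S_{s}v+\sqrt{s}\,G$ for all $s>0$, where $S_{s}$ is the
space-time heat semigroup and $G\in L_{2}$. If this is inserted
into an integral of $S_{s}(v^{2})$ against $s^{\gamma-1}\,ds$,
then $S_{s}$ turns into $S_{2s}$, and the same integral reappears
with the factor $2^{-\gamma}<1$. No partition into cylinders is
needed. Moreover, the argument works for vector-valued solutions,
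so that the equation for the derivative of the flow is a special
case. The bound for the time increments of $x_{s}$, which
\cite{Kr26} takes from another paper, comes out by scaling.
Apart from the classical theory of equations with smooth
coefficients, we quote only the Hardy--Littlewood theorem,
Morrey's embedding, and Kolmogorov's continuity criterion.

Several ingredients are not ours. From \cite{Kr26} we keep the
comparison of the subsolution $u^{n}$ with the heat operator, the
continuation past the terminal time by the heat flow, and the use
of polynomials in the derivative of the flow. Parabolic systems
for moments of derivatives appear in \cite{BFGM} and \cite{LZ}.
Lemma \ref{lem hardy} is a one-sided parabolic form of the
Fefferman--Phong inequality \cite{Fe}, with a hypothesis modeled
on Haj{\l}asz's pointwise gradients \cite{Ha}. Its proof shares
with that of Chiarenza and Frasca \cite{CF} the plan of passing
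to a better weight and using an inequality of Hedberg's type
\cite{He}. Hardy weights built from time integrals of a symmetric
semigroup are found in Bogdan, Dyda, and Kim \cite{BDK}.

We end with the notation. Repeated indices are summed,
$D_{i}=\partial/\partial x^{i}$, $D_{ij}=D_{i}D_{j}$,
$Du=(D_{i}u)$, $u_{(\eta)}=\eta^{i}D_{i}u$, and
$u_{\eta^{i}}=\partial u/\partial\eta^{i}$. The Euclidean norm of
any vector or array is written $|\cdot|$. The numbers
$$
d\geq2,\quad \delta\in(0,1],\quad p\in(2,d+2],\quad
\rho_{0}\in(0,\infty)
$$
are fixed. The set $\bS_{\delta}$ consists of the symmetric
$d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$.
We write $B_{r}(x)$ for the open ball in $\bR^{d}$ and $\bC_{r}$
for the family of all cylinders $[t,t+r^{2})\times B_{r}(x)$.
The Morrey norm of a function $\beta$ on $\bR^{d+1}$ is
$$
\hat\beta_{\rho}=\sup_{r\leq\rho}\,r\sup_{C\in\bC_{r}}
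\Big(\frac{1}{|C|}\int_{C}|\beta|^{p}\,dxdt\Big)^{1/p}.
$$
The norms of $L_{2}(\bR^{d+1})$ and $L_{2}(Q)$ are $\|\cdot\|$
and $\|\cdot\|_{Q}$. The class $B^{0,\infty}$ consists of the
Borel functions on $\bR^{d+1}$ that are smooth in $x$ and bounded
together with each $x$-derivative. Constants $N$ may change from
line to line.

\section{Main results and discussion}

Let $a,\sfa,b\in B^{0,\infty}$, where $a$ takes values in
$\bS_{\delta}$ and $\sfa,b$ in $\bR^{d}$. Given $T>0$ and
$f\in C^{\infty}_{0}(\bR^{d})$, let $u$ be the classical solution
of \eqref{pde} in $[0,T]\times\bR^{d}$ with $u(T,\cdot)=f$.
Thus $u$ and its $x$-derivatives are bounded, $u$ is Lipschitz
in $t$, and \eqref{pde} holds almost everywhere.

\begin{theorem}\label{thm pde}
For every real $n\geq1$ there exist $\varepsilon\in(0,1)$ and
$N$, depending only on $d,\delta,p,n$, with the following
property. If $\hat\sfa_{\rho_{0}}+\hat b_{\rho_{0}}\leq\varepsilon$,
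then for all $\lambda\geq0$
\begin{multline}\label{main}
\int_{\bR^{d}}|u(0,x)|^{2n}e^{-\lambda|x|}\,dx
+\int_{0}^{T}\!\!\int_{\bR^{d}}|u|^{2n-2}|Du|^{2}
e^{-\lambda|x|}\,dxdt\\
\leq Ne^{N(\rho_{0}^{-2}+\lambda^{2})T}
\int_{\bR^{d}}|f|^{2n}e^{-\lambda|x|}\,dx .
\end{multline}
\end{theorem}

\begin{remark}\label{rem compare}
This contains both estimates of Theorem 2.1 of \cite{Kr26}.
There $n$ is $1$ or an even integer, the threshold for the Morrey
norms carries the extra factor $e^{-\lambda\rho_{0}}$, and the
rate of growth is $N\rho_{0}^{-2}e^{\lambda\rho_{0}}$. Note that
$\rho_{0}^{-2}+\lambda^{2}\leq2\rho_{0}^{-2}e^{\lambda\rho_{0}}$.
\end{remark}

For the second theorem let $w_{s}$ be a Wiener process of
dimension $d_{1}\geq d$ on a complete probability space. Let
$\sigma,b\in B^{0,\infty}$, where $\sigma$ is a $d\times d_{1}$
matrix and $a=\sigma\sigma^{*}$ takes values in $\bS_{\delta}$.
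Denote the solution of \eqref{sde} by $x_{s}(t,x)$. We use the
following classical facts (see \cite[Chapter 4]{Ku} and
\cite[Chapter 2]{Kr80}). For each $t$ there is a modification of
$x_{s}(t,x)$ that is continuous in $(s,x)$ and smooth in $x$, and
we always take such a modification. Every moment of every
$x$-derivative of order at least one is bounded uniformly in
$(t,x)$ and locally uniformly in $s$. The process
$\eta_{s}=\eta_{s}(t,x,\eta):=\eta^{i}D_{i}x_{s}(t,x)$ satisfies
\begin{equation}\label{lin}
\eta_{s}=\eta+\int_{0}^{s}\sigma_{(\eta_{r})}(t+r,x_{r})\,dw_{r}
+\int_{0}^{s}b_{(\eta_{r})}(t+r,x_{r})\,dr ,
\end{equation}
and both $x_{s}$ and $(x_{s},\eta_{s})$ have the Markov property.
These moment bounds depend on the smoothness of $\sigma,b$ and
serve only to justify computations.

\begin{theorem}\label{thm flow}
For every integer $\kappa>(d+2)/2$ there exist $N_{0}$ and $N$,
depending only on $d,\delta,p,\kappa$, with the following property.
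If $N_{0}(\widehat{D\sigma}_{\rho_{0}}+\hat b_{\rho_{0}})\leq1$,
then for all $t\in\bR$ and $s\geq0$ we have
$x_{s}(t,\cdot)\in W^{1}_{2\kappa,{\rm loc}}(\bR^{d})$ almost
surely and
\begin{equation}\label{grad}
E\int_{\bR^{d}}|Dx_{s}(t,x)|^{2\kappa}e^{-|x|}\,dx
\leq Ne^{N(1+\rho_{0}^{-2})s}.
\end{equation}
Moreover, for each $t$ the modification can be chosen so that,
whenever $0<\alpha<1-(d+1)/(2\kappa)$ and $T,R\in(0,\infty)$,
the H\"older constant
$$
K=\sup_{\substack{s,s'\in[0,T]\\ |x|,|x'|\leq R}}
\frac{|x_{s}(t,x)-x_{s'}(t,x')|}{(|s-s'|^{1/2}+|x-x'|)^{\alpha}}
\qquad(0/0:=0)
$$
is finite for every $\omega$, and $EK^{4\kappa}$ is bounded by a
constant depending only on $d,\delta,p,\kappa,\rho_{0},\alpha,T,R$.
\end{theorem}

This contains Theorem 2.3 of \cite{Kr26}, where
$\alpha<1-(d+2)/(2\kappa)$. The main auxiliary result of that
paper is recovered in Theorem \ref{thm poly}. The conjecture on
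strong solutions made there is outside our scope; for strong
solutions see Chapter 6 of \cite{KrBook}.

\begin{remark}\label{rem form}
Let $|b|=c(|x^{1}|+|x^{2}|+|t|^{1/2})^{-1}$ with $c>0$, and let
$p<4$. Then $\hat b_{\rho}\leq N(d,p)c$ for all $\rho$. On the
other hand, fix $\theta>0$ and let $g(t)$ be the least constant
such that
$$
\int_{\bR^{d}}|b(t,x)|^{2}\phi^{2}\,dx\leq
\int_{\bR^{d}}\big(\theta|D\phi|^{2}+g(t)\phi^{2}\big)\,dx,
\quad\phi\in C^{\infty}_{0}(\bR^{d}).
$$
By scaling $g(t)=g(1)/|t|$, and $g(1)>0$ because the plane admits
no Hardy inequality. So $g$ is not locally integrable, and the
form-boundedness assumed in \cite{LZ} fails however small $c$ is.
\end{remark}

\section{The space-time heat semigroup}

In this section $\beta\geq0$ is a bounded Borel function on
$\bR^{d+1}$ with $\hat\beta_{1}\leq1$, and $N=N(d,p)$. Let $\xi$
be a standard Gaussian vector in $\bR^{d}$ and put
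$$
S_{s}h(t,x)=e^{-s}Eh(t+s,x+\sqrt{s}\,\xi),\quad
S^{*}_{s}h(t,x)=e^{-s}Eh(t-s,x+\sqrt{s}\,\xi).
$$
These operators preserve positivity and are adjoint to each other.
Also $S_{s}S_{s}=S_{2s}$ and $(S_{s}h)^{2}\leq S_{s}(h^{2})$.
The Morrey condition enters only through the next lemma.

\begin{lemma}\label{lem morrey}
Fix $(t,x)$ and let $m(r)$ be either $r^{p/2}S_{r}(\beta^{p})(t,x)$
or $r^{p/2}S^{*}_{r}(\beta^{p})(t,x)$. Then for all $s>0$
\begin{equation}\label{m}
\int_{0}^{s}r^{-1/2}m(r)\,dr\leq Ns^{1/2},\quad
\int_{s}^{\infty}r^{-3/2}m(r)\,dr\leq Ns^{-1/2}.
\end{equation}
\end{lemma}

Proof. The mean of $\beta^{p}$ over a cylinder in $\bC_{\sqrt s}$
is at most $N(1+s^{-p/2})$; for $s>1$ this is seen by covering it
with unit cylinders. The balls $B_{\sqrt s}(j\sqrt{s/d})$,
$j\in\bZ^{d}$, cover $\bR^{d}$. On the $j$th ball the density of
$\sqrt r\,\xi$ is at most $Ns^{-d/2}e^{-|j|^{2}/(8d)}$ if
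$s\leq r\leq2s$. Summing over $j$ we get
$$
\int_{s}^{2s}m(r)\,dr\leq Ns^{p/2}e^{-s}\,s\,(1+s^{-p/2})\leq Ns .
$$
Summation over dyadic intervals gives \eqref{m}. \qed

\begin{lemma}\label{lem hardy}
Let $v,G\in L_{2}(\bR^{d+1})$ be nonnegative Borel functions
such that
\begin{equation}\label{point}
v\leq S_{s}v+\sqrt{s}\,G\quad\text{on $\bR^{d+1}$ for all $s>0$}.
\end{equation}
Then $\|\beta v\|\leq N\hat\beta_{1}\|G\|$.
\end{lemma}

Proof. By homogeneity we may take $\hat\beta_{1}=1$. Let
$\gamma=p/2-1>0$ and $m(s)=s^{p/2}S_{s}^{*}(\beta^{p})$.
Define two functions on $\bR^{d+1}$ by
$$
W=\int_{0}^{\infty}s^{-2}m(s)\,ds,\quad
U=\int_{0}^{\infty}s^{-3/2}m(s)\,ds .
$$
The second inequality in \eqref{m} gives
\begin{equation}\label{UW}
U^{2}=2\int_{0}^{\infty}s^{-3/2}m(s)
\int_{s}^{\infty}r^{-3/2}m(r)\,drds\leq NW.
\end{equation}
Since $W\leq\Gamma(\gamma)\sup\beta^{p}$, the quantity
$$
J:=\int_{\bR^{d+1}}Wv^{2}\,dxdt=\int_{\bR^{d+1}}\beta^{p}
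\int_{0}^{\infty}s^{\gamma-1}S_{s}(v^{2})\,ds\,dxdt
$$
is finite. Multiply \eqref{point} by $2v$ and use
$2vS_{s}v\leq v^{2}+S_{s}(v^{2})$ to get
$$
v^{2}\leq S_{s}(v^{2})+2\sqrt s\,vG,\quad\text{whence}\quad
S_{s}(v^{2})\leq S_{2s}(v^{2})+2\sqrt s\,S_{s}(vG).
$$
Insert this into the second expression for $J$. The change of
variable $2s\to s$ and \eqref{UW} yield
$$
J\leq2^{-\gamma}J+2\int_{\bR^{d+1}}UvG\,dxdt
\leq2^{-\gamma}J+NJ^{1/2}\|G\| .
$$
Therefore $J\leq N\|G\|^{2}$.

It remains to pass from $W$ to $\beta^{2}$. At a point where
$\beta>0$, inequality \eqref{point} shows that
$\beta^{2}v^{2}\leq2\beta^{2}S_{s}(v^{2})+2G^{2}$ for
$0<s<\beta^{-2}$. Average over these $s$ with the probability
density $\gamma\beta^{2\gamma}s^{\gamma-1}$. As $2+2\gamma=p$,
we obtain
$$
\beta^{2}v^{2}\leq2\gamma\beta^{p}
\int_{0}^{\infty}s^{\gamma-1}S_{s}(v^{2})\,ds+2G^{2}.
$$
Hence $\|\beta v\|^{2}\leq2\gamma J+2\|G\|^{2}\leq N\|G\|^{2}$.
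\qed

\medskip
Next we verify \eqref{point} for subsolutions. Let $M_{t}$ and
$M_{x}$ be the centered Hardy--Littlewood maximal operators in
$t$ and in $x$. Recall that the maximal operator is bounded in
$L_{r}$ for $r>1$, and that it dominates convolution with any
radially nonincreasing probability density
(\cite{St}, Theorem 1 of Chapter I and Theorem 2 of Chapter III).

\begin{lemma}\label{lem sub}
Let $Q=(\tau,T)\times\bR^{d}$, where $-\infty<\tau<T<\infty$.
Let $v\geq0$, $h\geq0$, and $F=(F^{1},...,F^{d})$ be bounded Borel
functions on $\bar Q$. Suppose that $v$ is Lipschitz, $F$ is
Lipschitz in $x$ uniformly in $t$, and almost everywhere in $Q$
\begin{equation}\label{sub}
\partial_{t}v+D_{i}F^{i}\geq-(1+\beta)h,\qquad v+|Dv|+|F|\leq h .
\end{equation}
Then
$$
\|\beta v\|_{Q}^{2}\leq N\hat\beta_{1}^{2}
\Big(\|h\|_{Q}^{2}+\int_{\bR^{d}}v^{2}(T,x)\,dx\Big).
$$
\end{lemma}

Proof. We may assume that the sum in parentheses is finite.
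Continue $v$ to $t>T$ as the bounded solution of
$\partial_{t}v=\Delta v-v$ starting from $v(T,\cdot)$, and set
$F=-Dv$ and $h=v+2|Dv|$ there. Then \eqref{sub} holds for $t>T$
too, and the energy identity gives
\begin{equation}\label{ext}
\int_{T}^{\infty}\!\!\int_{\bR^{d}}h^{2}\,dxdt
\leq5\int_{T}^{\infty}\!\!\int_{\bR^{d}}(v^{2}+|Dv|^{2})\,dxdt
=\frac52\int_{\bR^{d}}v^{2}(T,x)\,dx .
\end{equation}
For $t\leq\tau$ redefine $v$ and $h$ to be zero.

Fix $(t,x)$ with $t>\tau$. Put $z_{r}=(t+r,x+\sqrt r\,\xi)$ and
$\phi(r)=S_{r}v(t,x)=e^{-r}Ev(z_{r})$. The function $\phi$ is
continuous on $[0,\infty)$ and locally Lipschitz away from
$r=0$ and $r=T-t$. Integration by parts gives
$E(D_{i}F^{i})(z_{r})=r^{-1/2}E\xi^{i}F^{i}(z_{r})$.
So by \eqref{sub}, for almost all $r$,
\begin{align*}
-\phi'(r)&=e^{-r}E\big[v-\partial_{t}v
-(1/2)r^{-1/2}\xi^{i}D_{i}v\big](z_{r})\\
&\leq r^{-1/2}e^{-r}
E\big[\big(|\xi|+2\sqrt r+\sqrt r\,\beta(z_{r})\big)h(z_{r})\big].
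\end{align*}
We integrate over $r\in(0,s)$ and use H\"older's inequality for
the measure $r^{-1/2}e^{-r}\,dr\,dP$, with exponents $p$ and
$p'=p/(p-1)$. By the first inequality in \eqref{m},
$$
\int_{0}^{s}r^{-1/2}e^{-r}
E\big(|\xi|+2\sqrt r+\sqrt r\,\beta(z_{r})\big)^{p}\,dr
\leq N\sqrt s .
$$
For the other factor we have
$$
\int_{0}^{s}r^{-1/2}Eh^{p'}(z_{r})\,dr
\leq\int_{0}^{s}r^{-1/2}M_{x}(h^{p'})(t+r,x)\,dr
\leq4\sqrt s\,M_{t}M_{x}(h^{p'})(t,x).
$$
Thus $\phi(0)-\phi(s)\leq\sqrt s\,G(t,x)$, where
$G=N\big(M_{t}M_{x}(h^{p'})\big)^{1/p'}$. This is \eqref{point}
for $t>\tau$, and for $t\leq\tau$ inequality \eqref{point} is
trivial. Since $2/p'>1$, the maximal theorem gives
$\|G\|\leq N\|h\|$. Also $\|v\|\leq\|h\|<\infty$.
Lemma \ref{lem hardy} and \eqref{ext} finish the proof. \qed

\section{Proof of Theorem \ref{thm pde}}

We prove the estimate for functions with values in a
finite-dimensional Euclidean space $\cH$. Theorem \ref{thm pde}
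is the case $\cH=\bR$, $A^{i}=\sfa^{i}u$, $g=b^{i}D_{i}u$,
$\beta=|\sfa|+|b|$ of the following statement.

\begin{theorem}\label{thm sys}
For every real $n\geq1$ there exist $\varepsilon\in(0,1)$ and $N$,
depending only on $d,\delta,p,n$, with the following property.
Let $a$ be Borel and $\bS_{\delta}$-valued, and let $\beta\geq0$
be bounded and Borel with $\hat\beta_{\rho_{0}}\leq\varepsilon$.
Let $u,A^{1},...,A^{d},g$ be bounded Borel $\cH$-valued functions
on $[0,T]\times\bR^{d}$. Suppose that $u$ is Lipschitz, the
functions $\Phi^{i}=a^{ij}D_{j}u+A^{i}$ are Lipschitz in $x$
uniformly in $t$, and almost everywhere
\begin{equation}\label{sys}
\partial_{t}u+(1/2)D_{i}\Phi^{i}+g=0,\quad
|A|\leq\beta|u|,\quad|g|\leq\beta|Du|+\beta^{2}|u| .
\end{equation}
Then \eqref{main} holds with $f=u(T,\cdot)$ for all $\lambda\geq0$.
\end{theorem}

Proof. {\em Step 1. Reductions\/}. By monotone convergence it is
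enough to treat $\lambda>0$. Then all integrals below are finite.

We may assume that $\inf|u|>0$. Indeed, for a constant $c>0$ the
$\cH\times\bR$-valued functions $(u,c)$, $(A^{i},0)$, $(g,0)$
satisfy the same hypotheses, and we can let $c\downarrow0$ in the
estimate for $(u,c)$.

Finally, let $\rho=\min(\rho_{0},1/\lambda)$ and replace
$a,u,A,g,\beta$ with $a,u,\rho A,\rho^{2}g,\rho\beta$ evaluated
at $(\rho^{2}t,\rho x)$. This preserves \eqref{sys}, turns
$\lambda,T$ into $\rho\lambda,\rho^{-2}T$, and multiplies each
integral in \eqref{main} by $\rho^{-d}$. Since
$\rho^{-2}\leq\rho_{0}^{-2}+\lambda^{2}$, it suffices to prove
\eqref{main} with the factor $Ne^{NT}$ when
$\hat\beta_{1}\leq\varepsilon$ and $0<\lambda\leq1$.

{\em Step 2. The chain rule\/}. Put
$$
v=e^{-\lambda|x|/2}|u|^{n},\quad
H=e^{-\lambda|x|/2}|u|^{n-1}|Du|,\quad h=H+(1+\beta)v .
$$
For $k=1$ or $2$ write $v^{k}=\zeta\psi(u)$, where
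$\zeta=e^{-k\lambda|x|/2}$ and $\psi(y)=|y|^{kn}$, and let
$F_{k}^{i}=(1/2)\zeta\psi'(u)\cdot\Phi^{i}$. By \eqref{sys},
$$
\partial_{t}(v^{k})+D_{i}F^{i}_{k}
=(1/2)\zeta\psi''(u)[D_{i}u,\Phi^{i}]
+\psi'(u)\cdot\big((1/2)\Phi^{i}D_{i}\zeta-\zeta g\big).
$$
The bilinear form $\psi''=\psi''(u)$ is nonnegative because $\psi$
is convex. Ellipticity and Young's inequality for this form give
$$
\psi''[D_{i}u,\Phi^{i}]\geq(\delta/2)\psi''[D_{i}u,D_{i}u]
-(2\delta)^{-1}\psi''[A^{i},A^{i}].
$$
Now use $|\psi'(u)|\leq N|u|^{kn-1}$, $|D\zeta|\leq\zeta$,
$\psi''[A^{i},A^{i}]\leq N|u|^{kn-2}|A|^{2}$, and the bounds in
\eqref{sys}. We find that $|F_{k}|\leq Nv^{k-1}h$ and
\begin{equation}\label{chain}
\partial_{t}(v^{k})+D_{i}F^{i}_{k}\geq
(\delta/4)\zeta\psi''[D_{i}u,D_{i}u]-N(1+\beta)v^{k-1}h .
\end{equation}

{\em Step 3. Absorption\/}. Let $0\leq\tau<T$,
$Q=(\tau,T)\times\bR^{d}$, and $I(t)=\int_{\bR^{d}}v^{2}(t,x)\,dx$.
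For $k=2$ we have $\psi''[y,y]\geq2|u|^{2n-2}|y|^{2}$. Hence the
right-hand side of \eqref{chain} is at least
$$
(\delta/2)H^{2}-N(1+\beta)vh\geq(\delta/4)H^{2}-N(1+\beta^{2})v^{2}.
$$
Integrate over $Q$. The divergence contributes nothing, since
$F_{2}$ and $DF_{2}$ are bounded by a constant times
$e^{-\lambda|x|}$. Thus
\begin{equation}\label{energy}
I(\tau)+(\delta/4)\|H\|_{Q}^{2}
\leq I(T)+N\|v\|_{Q}^{2}+N\|\beta v\|^{2}_{Q}.
\end{equation}

For $k=1$ drop the nonnegative term on the right in \eqref{chain}.
As $|Dv|\leq nH+v$, Lemma \ref{lem sub} applies to $v$, $F_{1}$,
and $Nh$. It gives
$$
\|\beta v\|_{Q}^{2}\leq N_{1}\varepsilon^{2}
\big(\|\beta v\|_{Q}^{2}+\|H\|_{Q}^{2}+\|v\|_{Q}^{2}+I(T)\big)
$$
with $N_{1}=N_{1}(d,\delta,p,n)$. If
$N_{1}\varepsilon^{2}\leq1/2$, the first term on the right is
absorbed by the left-hand side. Substitute the result into
\eqref{energy}. For sufficiently small
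$\varepsilon=\varepsilon(d,\delta,p,n)$ we get
$$
I(\tau)+(\delta/8)\|H\|_{Q}^{2}\leq2I(T)+N\int_{\tau}^{T}I(t)\,dt .
$$
By Gronwall's inequality the left-hand side is at most
$2e^{N(T-\tau)}I(T)$. For $\tau=0$ this is the required estimate.
\qed

\section{Moments of the derivative of the flow}

From now on $\sigma,b$ are as described before
Theorem \ref{thm flow}. Fix an integer $\nu\geq0$. Let $\cH$ be
the space of polynomials in $\eta\in\bR^{d}$ of degree at most
$\nu$, with the Euclidean norm of the coefficients. Let
$f(x,\eta)$ be an $\cH$-valued function of $x$ that is smooth and
bounded together with each derivative. For $0\leq t\leq T$ put
$$
u(t,x,\eta)=Ef\big(x_{T-t}(t,x),\eta_{T-t}(t,x,\eta)\big).
$$
The generator of the system \eqref{sde}, \eqref{lin} is
\begin{align*}
L_{t}u={}&(1/2)a^{ij}D_{ij}u+b^{i}D_{i}u
+\sigma^{ik}\sigma^{jk}_{(\eta)}D_{i}u_{\eta^{j}}\\
&+(1/2)\sigma^{ik}_{(\eta)}\sigma^{jk}_{(\eta)}u_{\eta^{i}\eta^{j}}
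+b^{j}_{(\eta)}u_{\eta^{j}} .
\end{align*}
The next lemma is Kolmogorov's backward equation. We include the
standard argument because the coefficients are only Borel in $t$.

\begin{lemma}\label{lem kolm}
As a function of $(t,x)\in[0,T]\times\bR^{d}$, $u$ takes values in
$\cH$, is bounded together with each $x$-derivative, is Lipschitz
in $t$, and satisfies $\partial_{t}u+L_{t}u=0$ almost everywhere.
\end{lemma}

Proof. The first two claims hold because $\eta_{s}$ is linear in
$\eta$ and the derivatives of the flow have bounded moments.
Write $y=(x,\eta)$ and $y_{s}=(x_{s},\eta_{s})$. For $t<t'\leq T$,
the Markov property and It\^o's formula for the smooth function
$u(t',\cdot)$ give
\begin{equation}\label{dynkin}
u(t,y)-u(t',y)=E\int_{t}^{t'}
\big(L_{r}u(t',\cdot)\big)(y_{r-t}(t,y))\,dr .
\end{equation}
The function $L_{r}u(t',\cdot)$ and its gradient are bounded by a
constant times $(1+|\eta|)^{\nu}$, uniformly in $r,t'$.
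Hence the $\cH$-valued function $u$ is Lipschitz in $t$.
By interpolation its $x$-derivatives are uniformly continuous
in $t$. Therefore the right-hand side of \eqref{dynkin} equals
$\int_{t}^{t'}L_{r}u(r,y)\,dr+o(t'-t)$ as $t'\downarrow t$.
Lebesgue's differentiation theorem gives the equation. \qed

\medskip
By the comparison made in Remark \ref{rem compare}, the following
result contains Theorem 5.3 of \cite{Kr26}.

\begin{theorem}\label{thm poly}
For every real $n\geq1$ there exist $\varepsilon\in(0,1)$ and $N$,
depending only on $d,\delta,p,n,\nu$, such that, if
$\widehat{D\sigma}_{\rho_{0}}+\hat b_{\rho_{0}}\leq\varepsilon$,
then for all $\lambda\geq0$
\begin{multline*}
\int_{\bR^{d}}\sup_{|\eta|\leq1}|u(0,x,\eta)|^{2n}e^{-\lambda|x|}\,dx\\
\leq Ne^{N(\rho_{0}^{-2}+\lambda^{2})T}
\int_{\bR^{d}}\sup_{|\eta|\leq1}|f(x,\eta)|^{2n}e^{-\lambda|x|}\,dx .
\end{multline*}
\end{theorem}

Proof. We have $b^{j}_{(\eta)}u_{\eta^{j}}
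=D_{i}(b^{j}\eta^{i}u_{\eta^{j}})-b^{j}\eta^{i}D_{i}u_{\eta^{j}}$.
So $\partial_{t}u+L_{t}u=0$ is the equation in \eqref{sys} with
$A^{i}=2b^{j}\eta^{i}u_{\eta^{j}}$ and
\begin{align*}
g={}&\big(b^{j}-(1/2)D_{i}a^{ij}\big)D_{j}u
+\big(\sigma^{ik}\sigma^{jk}_{(\eta)}-b^{j}\eta^{i}\big)
D_{i}u_{\eta^{j}}\\
&+(1/2)\sigma^{ik}_{(\eta)}\sigma^{jk}_{(\eta)}u_{\eta^{i}\eta^{j}} .
\end{align*}
Here each differentiation in $\eta$ comes with one factor linear
in $\eta$. The maps $P\mapsto\eta^{l}P_{\eta^{j}}$ and
$P\mapsto\eta^{l}\eta^{m}P_{\eta^{i}\eta^{j}}$ are linear operators
on $\cH$, with norms depending only on $d,\nu$. Also
$|\sigma|^{2}={\rm tr}\,a\leq d/\delta$. Consequently the
inequalities in \eqref{sys} hold with
$\beta=N(d,\delta,\nu)(|D\sigma|+|b|)$. It remains to apply
Theorem \ref{thm sys} and to note that
$\sup_{|\eta|\leq1}|P(\eta)|$ is an equivalent norm on $\cH$. \qed

\section{Proof of Theorem \ref{thm flow}}

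Let $q=4\kappa$ and $N_{0}=1/\varepsilon$, where $\varepsilon$
comes from Theorem \ref{thm poly} with $n=1$ and $\nu=q$.
The hypotheses are invariant under translations in $(t,x)$.
In Steps 1 and 2, $N=N(d,\delta,p,\kappa)$.

{\em Step 1. The Sobolev norm\/}. Move the origin of time to $t$
and apply Theorem \ref{thm poly} with $T=s$, $n=\lambda=1$, and
$$
f(x,\eta)=\chi(x)|x|^{q}+|\eta|^{q},\quad
\chi\in C^{\infty}_{0}(\bR^{d}),\quad0\leq\chi\leq1 .
$$
The integral on the right is bounded independently of $\chi$.
Let $\chi\uparrow1$ and note that
$|Dx_{s}(t,x)|^{q}\leq N\sum_{i}|\eta_{s}(t,x,e_{i})|^{q}$, where
$e_{i}$ are the basis vectors. The Cauchy--Schwarz inequality for
the finite measure $e^{-|x|}\,dx$ gives
\begin{equation}\label{sob}
E\int_{\bR^{d}}\big(|x_{s}(t,x)|^{q}+|Dx_{s}(t,x)|^{q}\big)
e^{-|x|}\,dx\leq Ne^{N(1+\rho_{0}^{-2})s}.
\end{equation}
Since $|Dx_{s}|^{2\kappa}\leq1+|Dx_{s}|^{q}$, this proves the
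first assertion of the theorem.

{\em Step 2. Increments\/}. As $q>d$, Morrey's embedding says that
for $\varphi\in C^{1}(\bR^{d})$ and $0<|y|\leq1$
$$
|\varphi(0)|^{q}+\frac{|\varphi(y)-\varphi(0)|^{q}}{|y|^{q-d}}
\leq N\int_{B_{1}(0)}\big(|\varphi|^{q}+|D\varphi|^{q}\big)\,dx .
$$
Apply it to $\varphi(y)=x_{s}(t,x+y)-x$. This is the flow of the
equation with translated coefficients, so it satisfies \eqref{sob}.
For $0<|y|\leq1$ we obtain
\begin{equation}\label{space}
E|x_{s}(t,x)-x|^{q}
+\frac{E|x_{s}(t,x+y)-x_{s}(t,x)|^{q}}{|y|^{q-d}}
\leq Ne^{N(1+\rho_{0}^{-2})s}.
\end{equation}

Now let $0<r\leq\rho_{0}$. The process
$r^{-1}x_{r^{2}s}(r^{2}t,rx)$ solves \eqref{sde} with the
coefficients $\sigma(r^{2}t,rx)$, $rb(r^{2}t,rx)$ and the Wiener
process $r^{-1}w_{r^{2}s}$. These coefficients satisfy our
hypotheses with $1$ in place of $\rho_{0}$. For them
\eqref{space} with $s=1$ shows that
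$E|x_{r^{2}}(t,x)-x|^{q}\leq Nr^{q}$ for all $(t,x)$.
By the Markov property,
\begin{equation}\label{time}
E|x_{s}(t,x)-x_{s'}(t,x)|^{q}\leq N|s-s'|^{q/2}
\quad\text{if}\quad|s-s'|\leq\rho_{0}^{2}.
\end{equation}

{\em Step 3. H\"older continuity\/}. Fix $t$. For $z=(s,x)$ and
$z'=(s',x')$ in $[0,T]\times[-R,R]^{d}$ write $X(z)=x_{s}(t,x)$ and
$\varrho(z,z')=|s-s'|^{1/2}+|x-x'|$. Splitting long increments into
boundedly many short ones, we get from \eqref{space} and
\eqref{time} that
\begin{equation}\label{incr}
E|X(z)-X(z')|^{q}\leq N_{2}\,\varrho(z,z')^{\theta},
\end{equation}
where $\theta=q-d$ and $N_{2}=N_{2}(d,\delta,p,\kappa,\rho_{0},T,R)$.

We use Kolmogorov's criterion (see \cite[Theorem 1.4.1]{Ku}) in the
following form. If a continuous random field on this box satisfies
\eqref{incr} with $d+2<\theta\leq q$, then for
$0<\alpha<(\theta-d-2)/q$
$$
E\sup_{z\ne z'}\frac{|X(z)-X(z')|^{q}}{\varrho(z,z')^{\alpha q}}
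\leq N(d,q,\theta,\alpha,T,R)\,N_{2}.
$$
In our case $(\theta-d-2)/q=1-(d+1)/(2\kappa)>0$, and the bound
for $EK^{4\kappa}$ follows. Letting $\alpha,T,R$ run through
rational values, we see that outside one null set $K$ is finite
for all admissible $\alpha,T,R$. On that null set redefine
$x_{s}(t,x)$ to be $x$. Then $K$ is finite for every $\omega$,
and the proof is complete. \qed

\end{document}
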